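\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sing}{\mathrm{Sing}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Singular sets of linkage spaces]{Singular sets and Chow parameters of linkage spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_d(\ell)$ be the moduli space of closed linkages in $\R^d$ with generic length vector $\ell\in\R^n$. A theorem of Sch\"utz says that the homeomorphism type of $\M_d(\ell)$ determines the chamber of $\ell$ up to permutation, provided that $\ell$ is $d$-regular.

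We give a short proof for all $d\geq 2$ which needs no intersection homology. For $d\geq 4$, passing repeatedly to the set of non-manifold points leads to the space of planar linkages modulo $\OO(2)$. In low dimensions the chamber is read off from ranks of multiplication maps in cohomology. The proof also shows that $d$-regularity can be dropped when $n\geq d+2$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{length vector} is a vector $\ell\in\R^n$ with positive entries. The shapes of closed linkages in $\R^d$ whose links have these lengths form the moduli space
\[
 \M_d(\ell)=E_d(\ell)/\SO(d),\qquad
 E_d(\ell)=\Big\{(x_1,\ldots,x_n)\in (S^{d-1})^n\,\Big|\,\sum_{i=1}^n\ell_ix_i=0\Big\}.
\]
Finitely many hyperplanes cut the set of length vectors into chambers, and the homeomorphism type of $\M_d(\ell)$ is constant on each of them. This paper is concerned with the converse problem of recovering the chamber from the space.

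For $d=2$, Walker \cite{walker} conjectured that the cohomology ring suffices. Farber, Hausmann and Sch\"utz \cite{fhs} proved this for a large class of chambers, and Sch\"utz \cite{planar} settled the others. The paper \cite{fhs} also solves the problem for $\M_3(\ell)$ and for $E_2(\ell)/\OO(2)$ when $n\neq 4$. For $d\geq 4$ the moduli spaces have singularities. Sch\"utz treated them with a ring built from intersection homology, for even $d$ in \cite{even} and for odd $d$ in \cite{odd}, under a hypothesis called $d$-regularity. The combined result is \cite[Thm.1.1]{odd}. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $n\geq d\geq 2$ and let $\ell,\ell'\in\R^n$ be generic length vectors. If $n\leq d+1$, assume that both are $d$-regular. If $\M_d(\ell)$ is homeomorphic to $\M_d(\ell')$, then some permutation of $\ell'$ lies in the chamber of $\ell$.
\end{theorem}

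The terms are defined in Section \ref{sec_basic}, where Remark \ref{rem_small} explains the bound $n\geq d$, which is implicit in \cite{odd}. The introduction of \cite{odd} asks whether $d$-regularity is needed for $n>d+1$, and Theorem \ref{main} shows that it is not.

The proof rests on two observations. The first is that for $d\geq 4$ the singularities already contain the answer. If we pass $d-3$ times to the set of non-manifold points, starting from $\M_d(\ell)$, we arrive at $E_2(\ell)/\OO(2)$. This only requires the homology of projective spaces, and the parity of $d$ plays no role. The second is that, by an elementary lemma of Chow \cite{chow}, a chamber is determined by $n$ integers which count short subsets. In the low-dimensional cases these integers can be obtained from ranks of multiplication by cohomology classes. This replaces Gubeladze's theorem on monomial algebras \cite{gubel}, on which the earlier proofs depend.

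None of the classification results above is used. Besides the slice theorem and Poincar\'e duality, we quote two cohomology calculations (Theorems \ref{thm_hk} and \ref{thm_balanced}) and the criteria for a linkage space to be empty or disconnected. The case $d=2$, which \cite{odd} takes from \cite{fhs,planar}, is proved in Section \ref{sec_planar}. A reader willing to do as \cite{odd} does can stop after Section \ref{sec_ring}.

\section{Linkage spaces and short subsets}
\label{sec_basic}

We write $[k]=\{1,\ldots,k\}$, and $\ell(J)=\sum_{j\in J}\ell_j$ for $J\subset[n]$.

\begin{definition}
A set $J\subset[n]$ is \emph{short} if $2\ell(J)<\ell([n])$, and \emph{long} if $2\ell(J)>\ell([n])$. We call $\ell$ \emph{generic} if equality never occurs. Two generic length vectors lie in the same \emph{chamber} if they have the same short sets. Finally, $\ell$ is \emph{$d$-regular} if some index belongs to every long set of cardinality $d-1$.
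\end{definition}

Permuting the entries of $\ell$ does not affect the topology of the moduli space. From now on all length vectors are therefore generic and \emph{ordered}, that is, $\ell_1\leq\cdots\leq\ell_n$. Let
\[
 \Delta(\ell)=\{I\subset[n-1]\mid I\cup\{n\}\text{ is short}\}.
\]
A set is short exactly when its complement is long, so $\Delta(\ell)$ determines the chamber. By the polygon inequalities, $\M_d(\ell)$ is empty if and only if $\{n\}$ is long, that is, $\Delta(\ell)=\emptyset$.

A family of subsets of $[n-1]$, possibly empty, is a \emph{shifted complex} if it is closed under taking subsets and under replacing an element of a set by a smaller index not in that set. As $\ell$ is ordered, $\Delta(\ell)$ is a shifted complex.

For a family $F$ of subsets of $[n-1]$, let $\delta_i(F)$ be the number of members of $F$ which contain $i$. The numbers $|F|,\delta_1(F),\ldots,\delta_{n-1}(F)$ are the \emph{Chow parameters} of $F$. The next lemma and its proof are Chow's \cite{chow}, stated there for threshold functions. See \cite{hausmann} for the relation between these functions and chambers.

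\begin{lemma}\label{lem_chow}
A family $F$ with the same Chow parameters as $\Delta(\ell)$ equals $\Delta(\ell)$.
\end{lemma}

\begin{proof}
The function $w(I)=2\ell(I\cup\{n\})-\ell([n])$ is negative on $\Delta(\ell)$ and positive on all other subsets of $[n-1]$. So $\Delta(\ell)$ is the only family which minimizes
\[
 \sum_{I\in F}w(I)=2\sum_{i=1}^{n-1}\ell_i\,\delta_i(F)+\big(2\ell_n-\ell([n])\big)|F|,
\]
and the right hand side depends only on the Chow parameters of $F$.
\end{proof}

Regularity enters only through the following lemma.

\begin{lemma}\label{lem_small}
If $n\in\{d,d+1\}$ and $\ell$ is $d$-regular, then $\Delta(\ell)\subset\{\emptyset\}$.
\end{lemma}

\begin{proof}
Otherwise $\{1,n\}$ is short, and so is $\{1,j\}$ for every $j$. Each index then lies in a short set with $n-d+1$ elements. The complement of this set is long, has $d-1$ elements and misses that index, contrary to $d$-regularity.
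\end{proof}

\begin{remark}\label{rem_small}
In the proof of \cite[Thm.1.1]{odd}, $d$-regularity is understood to entail $n\geq d+1$, so Theorem \ref{main} contains that result. Some such convention is necessary. For $n<d$ the condition in the definition is vacuous, while the non-empty moduli spaces are discs \cite{schoen} and do not distinguish chambers.
\end{remark}

\section{The singular set of $\M_d(\ell)$}
\label{sec_sing}

The \emph{rank} of $x\in E_k(\ell)$ is the dimension of the span of $x_1,\ldots,x_n$. It is at most $n-1$, and by genericity it is at least $2$. The differential of $x\mapsto\sum\ell_ix_i$ has image $\sum x_i^\perp$, which is all of $\R^k$ unless $x$ has rank $1$. Hence $E_k(\ell)$ is a closed smooth manifold, of dimension $n(k-1)-k$. Let
\[
 \N_k(\ell)=E_k(\ell)/\OO(k).
\]
An isometry between subspaces of $\R^k$ extends to an element of $\OO(k)$, and for $d>k$ also to an element of $\SO(d)$. So for $d>k$ we can identify the compact space $\N_k(\ell)$ with the set of points of rank at most $k$, both in $\M_d(\ell)$ and in $\N_d(\ell)$.

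The following local model appears in \cite[\S 3]{even}, where the case of $\R^5$ is attributed to Foth and Lozano. We derive it from the slice theorem.

\begin{lemma}\label{lem_slice}
Let $G$ be $\OO(k)$ or $\SO(k)$, and let $x\in E_k(\ell)$ have rank $r$. Let $W\subset\R^k$ be the orthogonal complement of the span of $x$, so that the stabilizer $H$ of $x$ is $\OO(W)$ or $\SO(W)$, respectively. Then the representation of $H$ normal to the orbit of $x$ is $\R^a\oplus W^{n-1-r}$ for some $a$, with trivial action on $\R^a$. In particular, $[x]\in E_k(\ell)/G$ has a neighborhood homeomorphic to
\[
 \R^a\times\big(W^{n-1-r}/H\big),
\]
with $[x]$ corresponding to the origin.
\end{lemma}

\begin{proof}
Let $V=W^\perp$. The tangent space at $x$ consists of all $(v_1,\ldots,v_n)$ with $v_i\perp x_i$ and $\sum\ell_iv_i=0$. Splitting each $v_i$ along $V\oplus W$ writes it as the sum of a trivial representation and $\{w\in W^n\mid\sum\ell_iw_i=0\}\cong W^{n-1}$. The tangent space of the orbit is
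\[
 \mathfrak{so}(k)/\mathfrak{so}(W)\cong\mathfrak{so}(V)\oplus\mathrm{Hom}(V,W),
\]
the sum of a trivial representation and $W^r$. Taking the quotient gives the first claim. The second follows from the differentiable slice theorem \cite[Ch.VI, \S 2]{bredon}.
\end{proof}

\begin{lemma}\label{lem_dense}
For $2\leq k\leq n-1$, the points of rank $k$ are dense in $\N_k(\ell)$.
\end{lemma}

\begin{proof}
Let $x\in E_k(\ell)$ have rank $r<k$. Then $W\neq0$ and $n-1-r\geq1$, so $\OO(W)$ acts non-trivially on the slice at $x$. Thus $x$ is a limit of points whose stabilizers are proper subgroups of $\OO(W)$, and such points have rank greater than $r$. Now use downward induction on $r$.
\end{proof}

For a space $X$, let $\Sing(X)$ be the set of points which have no neighborhood homeomorphic to a Euclidean space. This set is closed, and a homeomorphism $X\to X'$ maps it onto $\Sing(X')$.

\begin{proposition}\label{prop_sing}
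\mbox{}
\begin{enumerate}
\item If $d\geq4$ and $n\geq d+2$, then $\Sing(\M_d(\ell))=\N_{d-2}(\ell)$.
\item If $k\geq3$ and $n\geq k+3$, then $\Sing(\N_k(\ell))=\N_{k-1}(\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $cL$ be the open cone on a compact polyhedron $L$. The local homology of $\R^a\times cL$ at the origin is the reduced homology of $L$, shifted by $a+1$. If $L$ is $\CP^q$ or $\RP^q$, it has total dimension $q$ over $\Z/2$. So for $q\geq2$ the origin is singular.

We now apply Lemma \ref{lem_slice}. In (1), points of rank at least $d-1$ have trivial stabilizer and are not singular. At a point of rank $d-2$ the local model is
\[
 \R^a\times\big(\C^{n-d+1}/S^1\big)=\R^a\times c\,\CP^{n-d},
\]
so the point is singular. These points are dense in $\N_{d-2}(\ell)$ by Lemma \ref{lem_dense}, and the singular set is closed. This proves (1).

In (2), points of rank $k$ have trivial stabilizer. At a point of rank $k-1$ the local model is
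\[
 \R^a\times\big(\R^{n-k}/\{\pm1\}\big)=\R^a\times c\,\RP^{n-k-1},
\]
and we conclude in the same way.
\end{proof}

\begin{corollary}\label{cor_reduce}
Let $d\geq4$ and $n\geq d+2$. Every homeomorphism $\M_d(\ell)\to\M_d(\ell')$ restricts to a homeomorphism $\N_2(\ell)\to\N_2(\ell')$.
\end{corollary}

\begin{proof}
Apply (1), and then (2) for all $k$ with $d-2\geq k\geq3$ in decreasing order.
\end{proof}

\section{The cohomology rings of $\N_2(\ell)$ and $\M_3(\ell)$}
\label{sec_ring}

Let $K$ be a field and $\Delta$ a non-empty shifted complex. The \emph{exterior face ring} $\Lambda_K[\Delta]$ is the exterior algebra on generators $X_1,\ldots,X_{n-1}$ of degree one, divided by the monomials $X_I=\prod_{i\in I}X_i$ with $I\notin\Delta$. Here $X_i^2=0$ in characteristic $2$ as well. The $X_I$ with $I\in\Delta$ form a basis.

The next lemma uses the invariance of shifted complexes under triangular substitutions, which is familiar from algebraic shifting \cite{kalai}. In this section we only need the case $\Gamma=\emptyset$, in which $P=B$ and $\rho_i=\delta_i(\Delta)$.

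\begin{lemma}\label{lem_rank}
Let $\Gamma\subset\Delta$ be shifted complexes, let $B=\Lambda_K[\Delta]$, and let $P\subset B$ be the ideal spanned by the $X_I$ with $I\in\Delta-\Gamma$. Let $\rho_i$ be the number of $I\in\Delta-\Gamma$ with $i\notin I$ and $I\cup\{i\}\in\Delta$. Then $\rho_1\geq\cdots\geq\rho_{n-1}$, and for every $r\geq0$
\[
 \{x\in B^1\mid\dim xP\leq r\}=\mathrm{span}\{X_i\mid\rho_i\leq r\}.
\]
The codimension of this subspace of $B^1$ is the number of indices $i$ with $\rho_i>r$.
\end{lemma}

\begin{proof}
Let $i<j$ and let $I$ be counted by $\rho_j$. If $i\notin I$, then $I$ is also counted by $\rho_i$, because $\Delta$ is shifted. If $i\in I$, then $(I-\{i\})\cup\{j\}$ is counted by $\rho_i$, since it lies outside the shifted complex $\Gamma$ and its union with $\{i\}$ is $I\cup\{j\}$. So the transposition of $i$ and $j$ gives an injection, and $\rho_j\leq\rho_i$.

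Up to a scalar, each non-zero $x\in B^1$ has the form $X_i+\sum_{j>i}c_jX_j$ with $\{i\}\in\Delta$. Consider the automorphism of the exterior algebra which sends $X_i$ to this expression and fixes the other generators. It changes a monomial only by monomials in which $i$ is replaced by a larger index. Hence it preserves the span of the $X_I$ with $I\notin\Delta$, and also the span of those with $I\notin\Gamma$. It therefore induces an automorphism of $B$ preserving $P$, and
\[
 \dim xP=\dim X_iP=\rho_i.
\]
Together with monotonicity this gives the stated equality. For the codimension, note that $X_i\neq0$ in $B$ whenever $\rho_i>0$.
\end{proof}

A non-increasing sequence of non-negative integers, of given length, is determined by the number of its terms exceeding each $r\geq0$. So the function $x\mapsto\dim xP$ determines all the $\rho_i$. Here and below, $n$ is regarded as given.

\begin{corollary}\label{cor_face}
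The graded algebra $\Lambda_K[\Delta(\ell)]$ determines $\Delta(\ell)$.
\end{corollary}

\begin{proof}
Its dimension is $|\Delta(\ell)|$, and Lemma \ref{lem_rank} with $\Gamma=\emptyset$ gives the numbers $\delta_i(\Delta(\ell))$. Now use Lemma \ref{lem_chow}.
\end{proof}

By Lemma \ref{lem_slice}, $\N_2(\ell)$ and $\M_3(\ell)$ are closed manifolds. Their dimension is $e(n-3)$, where $e=1$ and $e=2$, respectively. Their cohomology was computed by Hausmann and Knutson \cite[Thm.6.4, Cor.9.2]{hauknu}. We state the result modulo $2$.

\begin{theorem}\label{thm_hk}
Suppose that $\{n\}$ is short. The cohomology ring of $\N_2(\ell)$, respectively $\M_3(\ell)$, with $\Z/2$ coefficients is the quotient of the polynomial ring on generators $R,V_1,\ldots,V_{n-1}$ of degree $e$ by the following elements, where $V_I=\prod_{i\in I}V_i$:
\begin{enumerate}
\item $V_i^2+RV_i$ for $i\in[n-1]$;
\item $V_I$ for $I\subset[n-1]$ with $I\notin\Delta(\ell)$;
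\item $\sum_{I\subset L,\,I\in\Delta(\ell)}V_IR^{|L-I|-1}$ for long sets $L\subset[n-1]$.
\end{enumerate}
\end{theorem}

The next proposition is due to Farber, Hausmann and Sch\"utz \cite[Thm.2, Thm.3]{fhs}. The idea of recognizing $R$ by squaring and then dividing it out is also theirs.

\begin{proposition}\label{prop_low}
Let $n\geq5$ and let $\{n\}$ be short. Each of the graded rings $H^\ast(\N_2(\ell);\Z/2)$ and $H^\ast(\M_3(\ell);\Z/2)$ determines $\Delta(\ell)$.
\end{proposition}

\begin{proof}
Call the ring $H$. Since squaring is additive, (1) gives $Rx=x^2$ for all $x\in H^e$. If $R'\in H^e$ has the same property, then $R-R'$ annihilates $H^e$. As $H$ is generated by $H^e$ and $n-4\geq1$, it also annihilates $H^{e(n-4)}$, and Poincar\'e duality gives $R'=R$. Hence $H$ determines the graded ring $H/(R)$.

If $L\subset[n-1]$ is long and $I\subset L$ has $|L-I|\leq1$, then $\ell(I\cup\{n\})\geq\ell(L)$, so $I\notin\Delta(\ell)$. Thus all the elements (3) are multiples of $R$. After dividing degrees by $e$ we get $H/(R)\cong\Lambda_{\Z/2}[\Delta(\ell)]$, and Corollary \ref{cor_face} applies.
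\end{proof}

It remains to deal with $d=2$. The required statement is Walker's conjecture with rational coefficients, and we postpone its proof to Section \ref{sec_planar}.

\begin{proposition}\label{prop_planar}
Let $n\geq4$ and let $\{n\}$ be short. The graded ring $H^\ast(\M_2(\ell);\Q)$ determines $\Delta(\ell)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We order $\ell$ and $\ell'$ and show that $\Delta(\ell)=\Delta(\ell')$. If the moduli spaces are empty, so are both complexes. Assume that they are not. If $n\leq d+1$, both complexes equal $\{\emptyset\}$ by Lemma \ref{lem_small}.

Let $n\geq d+2$. For $d\geq4$, Corollary \ref{cor_reduce} gives a homeomorphism $\N_2(\ell)\cong\N_2(\ell')$, and we apply Proposition \ref{prop_low}. For $d=3$ that proposition applies directly, and for $d=2$ we use Proposition \ref{prop_planar}.
\end{proof}

\section{Proof of Proposition \ref{prop_planar}}
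\label{sec_planar}

We will locate an ideal of the exterior face ring which can be recognized inside the cohomology ring, and extract the Chow parameters from it. The splitting of the cohomology used below and the list in Lemma \ref{lem_triples} are taken from \cite[\S\S 2--3]{planar}, where annihilators closely related to our ideal also occur. Lemma \ref{lem_rank} takes the place of the Morse theory and the fundamental group calculations of that paper.

Write $m=n-3$, $\Delta=\Delta(\ell)$ and $A=H^\ast(\M_2(\ell);\Q)$. Fixing $x_n$ identifies $\M_2(\ell)$ with a regular level set of a map $(S^1)^{n-1}\to\R^2$, so it is a closed orientable $m$-manifold. It is disconnected if and only if $\{n-2,n-1\}$ is long \cite[Thm.1]{kapmil}, and $A^0$ detects this. In that case the long sets are exactly those containing at least two of $n-2,n-1,n$, so $\Delta$ is known. We may therefore assume that $\{n-2,n-1\}$ is short.

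By a \emph{long triple} we mean a long subset of $[n-1]$ with three elements. No smaller subset of $[n-1]$ is long. Hence members of $\Delta$ have at most $m-1$ elements, and those with $m-1$ elements are the complements in $[n-1]$ of the long triples. They generate the subcomplex
\[
 \Gamma=\{I\subset[n-1]\mid I\text{ is disjoint from some long triple}\},
\]
which is shifted because $\Delta$ is.

Reflection of the plane induces an involution $\tau$ of $\M_2(\ell)$. It splits $A$ as $B\oplus C$, where $\tau^\ast$ acts by $(-1)^k$ on $B^k$ and by $(-1)^{k+1}$ on $C^k$. The subalgebra $B$ is computed in \cite[Thm.6]{fhs}, even over $\Z$.

\begin{theorem}\label{thm_balanced}
If $\{n\}$ is short, then $B\cong\Lambda_\Q[\Delta]$ as graded algebras.
\end{theorem}

In particular $B^m=0$. Since $BB$ and $CC$ lie in $B$, the Poincar\'e pairing vanishes on $B\times B$ and on $C\times C$. It therefore makes $B^k$ dual to $C^{m-k}$. Writing $\perp$ for orthogonal complements under this pairing, we get $B^\perp=B$ and $\dim A=2|\Delta|$.

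Let $S\subset A$ be the unital subalgebra generated by $A^1$, and let $P=S^\perp$. Both depend only on the graded ring $A$.

\begin{lemma}\label{lem_ideal}
The space $P$ is spanned by the $X_I$ with $I\in\Delta-\Gamma$, and $PC^1=0$.
\end{lemma}

\begin{proof}
Let $Q$ be the span of these monomials. It is an ideal of $B$. By the definition of $\Gamma$, a homogeneous $u\in B$ lies in $Q$ exactly when $uB\cap B^{m-1}=0$. As $B^{m-1}$ is dual to $C^1$, this says that $Q=B\cap(BC^1)^\perp$. Both $B$ and $BC^1$ lie in $S$, so $P\subset Q$.

Conversely, $QC^1$ lies in $C$ and is orthogonal to $B$, so $QC^1=0$. Since $S$ is generated by $B^1$ and $C^1$, we get $QS\subset B$. Now $B^m=0$ gives $Q\subset P$.
\end{proof}

Thus $A$ determines $|\Gamma|=\frac12\dim A-\dim P$.

\begin{lemma}\label{lem_triples}
The long triples are given by one of the following.
\begin{enumerate}
\item[(a)] They are the sets $\{j,n-2,n-1\}$ with $m-t<j\leq m$, for some $t$ with $0\leq t\leq m$. In this case $|\Gamma|=2^m-2^{m-t}$.
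\item[(b)] We have $n\geq5$, and they are the triples in $\{n-4,n-3,n-2,n-1\}$, either all four or only the three containing $n-1$. In this case $|\Gamma|$ is $5\cdot2^{m-2}$ or $2^m$, respectively.
\end{enumerate}
In particular, $|\Gamma|$ determines the long triples, and hence $\Gamma$.
\end{lemma}

\begin{proof}
If every long triple contains $n-2$ and $n-1$, we get (a) because $\ell$ is ordered. Otherwise $n\geq5$ and $\{n-4,n-3,n-1\}$ is long, and then so are the other two triples in (b) which contain $n-1$. For $j\leq n-5$ the set $\{j,n-2,n\}$ is disjoint from $\{n-4,n-3,n-1\}$, so it is short. Hence no long triple contains such a $j$, and we get (b). The values of $|\Gamma|$ follow by counting, and they are pairwise different.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_planar}]
We know that $A$ determines $|\Delta|$ and $\Gamma$. By Lemma \ref{lem_chow}, it is enough to show that it determines $\varepsilon_i=\delta_i(\Delta-\Gamma)$ for each $i\in[n-1]$. We distinguish three kinds of indices.

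\emph{Indices in no long triple.} Since $A^1=B^1\oplus C^1$ and $PC^1=0$, Lemma \ref{lem_rank} shows that $\{x\in A^1\mid\dim xP\leq r\}$ has codimension $|\{j\mid\rho_j>r\}|$ in $A^1$. So $A$ determines all the $\rho_j$. If $i$ lies in no long triple, then $I\in\Gamma$ is equivalent to $I\cup\{i\}\in\Gamma$, and therefore $\varepsilon_i=\rho_i$. If there are no long triples, this completes the proof, so assume that there is one.

\emph{Indices in every long triple.} These are the $i$ with $\{i\}\notin\Gamma$. They form a final segment $Z$ of $[n-1]$, and they satisfy $\varepsilon_i=\delta_i(\Delta)$. By Lemma \ref{lem_ideal}, $P^1$ is spanned by the $X_i$ with $i\in Z$, and $xS=xB$ for $x\in P^1$. Lemma \ref{lem_rank}, applied with the empty subcomplex, shows that $\{x\in P^1\mid\dim xS\leq r\}$ has codimension $|\{i\in Z\mid\varepsilon_i>r\}|$ in $P^1$, and that $\varepsilon_i$ is non-increasing on $Z$. So $A$ determines $\varepsilon_i$ for $i\in Z$.

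\emph{The remaining indices.} A set $I\in\Delta-\Gamma$ meets every long triple $T$ in exactly one element. Indeed, it meets $T$ because $I\notin\Gamma$, and two common elements would give $\ell(I\cup\{n\})\geq\ell(T)$. By Lemma \ref{lem_triples}, for any two remaining indices $i\neq j$ there are two long triples with symmetric difference $\{i,j\}$. Hence $I$ contains $i$ if and only if it contains $j$. So $\varepsilon_i$ takes the same value on all remaining indices, and this value is determined by
\[
 \sum_{i=1}^{n-1}\varepsilon_i=\sum_{I\in\Delta-\Gamma}|I|=\sum_k k\dim P^k.\qedhere
\]
\end{proof}

\end{document}
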